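\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{defn}[theorem]{{\sc Definition}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The final-time inverse problem for rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in the presence of a generic smooth drift, the Taylor series at one point of the flow at one time determines the whole history of an unknown flow that is analytic in space and H\"older in time. This holds on $\R^d$ for every H\"older exponent, and on closed $d$-manifolds for exponents larger than $1/d$. For a rough differential equation with analytic driving fields, the rank condition of Bailleul and Diehl is then necessary and sufficient for this single snapshot to determine the driver. For non-degenerate drivers the snapshot also determines the driving fields, up to a linear change of basis.
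\end{abstract}

\maketitle

%------------------------%
\section{Introduction}
%------------------------%

Consider a controlled system with drift,
\begin{equation}\label{EqRDE}
dx_t=b(x_t)\,dt+\sum_{i=1}^{\ell}V_i(x_t)\,dX^i_t,\qquad 0\le t\le T .
\end{equation}
When the control is only H\"older continuous, Lyons' theory \cite{Lyons} solves this equation after replacing $X$ by a rough path $\bfX$, which carries finitely many iterated integrals as extra data. These data cannot be read off the graph of $X$. They show only through their effect on a system, and this led Bailleul and Diehl \cite{BD} to ask whether a physical system can record a rough path. For H\"older exponents in $(\frac13,\frac12]$, they proved that the driver can be reconstructed exactly when the $V_i$ and their brackets satisfy a rank condition. Their observer restarts the system from prescribed points and watches it on arbitrarily short intervals throughout $[0,T]$. The later work \cite{MPPZ} on single trajectories also uses observations spread over the whole interval. In both cases it is the observer who keeps the record.

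We ask here whether the system can keep the record itself. Let $\varphi_T$ be the map that sends $x_0$ to $x_T$. \emph{Does $\varphi_T$ alone determine $\bfX$?} There are good reasons to doubt it. A diffeomorphism isotopic to the identity is the endpoint of an infinite-dimensional family of flows. A generic control system can steer any finite set of particles to prescribed positions \cite{ABS,CLT}. And the object we are after, a flow, depends on one more variable than the data.

\medskip

We show that the answer is nevertheless positive for a generic drift $b$, which may be as small as we like. It suffices to know the Taylor series of $\varphi_T$ at one arbitrary point. Neither $T$, nor $\ell$, nor the $V_i$ need to be known. In fact the driving term may be replaced by any flow that is analytic in space and H\"older in time, and \emph{one and the same drift records all such flows}. For spatially periodic flows on $\R^d$, almost every sample of a stationary Gaussian field is such a drift.

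The model for results of this kind is the uniqueness theorem for the signature, due to Chen \cite{Chen}, Hambly and Lyons \cite{HL}, and Boedihardjo, Geng, Lyons and Yang \cite{BGLY}. It says that the final state of one universal linear system, of infinite dimension, determines the driver up to tree-like pieces. Whether the final flow of a system of finite dimension can do as well has been asked in the theory of randomized signatures. The closest result we know is due to Gl\"uckstad, Mu\c ca Cirone and Teichmann \cite{GMT}. For controls of bounded variation and certain known random vector fields, they recover the first $m$ levels of the signature in dimension at least $m-1$. They also explain that linear relations between iterated vector fields stop their method at a finite level in any fixed dimension. Our argument uses no expansion in iterated integrals and works already on the real line. It does use the drift, and it says nothing about the particular neural vector fields of \cite{GMT}.

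Section \ref{SecFlows} sets up the class of flows. The results are stated in Section \ref{SecMain} and proved in Section \ref{SecProofs}. Section \ref{SecExamples} gives examples, and Section \ref{SecApplications} applications to filtering and to stochastic flows. Two routine lemmas are left to the Appendix.

%------------------------%
\section{Rough flows and drifts}\label{SecFlows}
%------------------------%

The state space $M$ is either $\R^d$, with $d\ge1$, or a closed connected real-analytic manifold of dimension $d\ge2$. We set
$$
\alpha_M:=0\ \text{ in the first case},\qquad \alpha_M:=1/d\ \text{ in the second}.
$$
We embed $M$ analytically in some $\R^D$ \cite{Morrey}, with $D=d$ if $M=\R^d$, and give it the induced metric. Maps $M\to M$ and vector fields are viewed as $\R^D$-valued functions, and $\|\cdot\|_k$ is the uniform $C^k$ norm. Let $\frX$ be the Fr\'echet space of vector fields for which all these norms are finite. We write $vg$ for the derivative of a function $g$ along a vector field $v$.

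Put $M_\rho:=\{z\in\C^D:\dist(z,M)<\rho\}$. A vector field is called \emph{analytic} if it extends to a bounded holomorphic map on some $M_\rho$. For closed $M$ this is ordinary real-analyticity. Analytic fields are dense in $\frX$. On $\R^d$ one convolves with a Gaussian kernel, and on a closed manifold one projects polynomial approximations onto the tangent bundle.

\begin{defn}
Let $0<\alpha\le1$. An {\bf $\alpha$-H\"older isotopy} consists of a horizon $T>0$ and diffeomorphisms $(\psi_t)_{0\le t\le T}$ of $M$, with $\psi_0=\id$, such that the maps $\psi_{ts}:=\psi_t\circ\psi_s^{-1}$ satisfy
$$
\|\psi_{ts}-\id\|_k\le K_k|t-s|^\alpha,\qquad s,t\in[0,T],\ k\ge0,
$$
for some constants $K_k$. It is {\bf analytic} if there are $\rho,K>0$ such that each $\psi_{ts}-\id$ extends to a holomorphic map on $M_\rho$ bounded by $K|t-s|^\alpha$. It is {\bf admissible} if it is analytic with some exponent $\alpha>\alpha_M$.
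\end{defn}

A drift $b\in\frX$ is added to an isotopy by the usual change of variables:
\begin{equation}\label{EqDrift}
\varphi^b_t:=\psi_t\circ\theta_t,\qquad \partial_t\theta_t=(\psi_t^*b)\circ\theta_t,\quad\theta_0=\id,
\end{equation}
where $\psi_t^*b=(D\psi_t)^{-1}\,b\circ\psi_t$. If $\psi$ is the flow of a velocity field $u(t,\cdot)$, then $\varphi^b$ is the flow of $b+u(t,\cdot)$. We call $\varphi^b_T$ the \emph{snapshot} of $\psi$. Objects attached to a second isotopy $\wt\psi$ carry a tilde.

Let $x_t=\varphi^b_t(x)$ be a trajectory and $g$ a smooth function. Differentiating $u\mapsto g(\psi_t(\theta_u(x)))$ gives the classical Alekseev--Gr\"obner formula
\begin{equation}\label{EqAG}
g(x_t)=g\big(\psi_{ts}(x_s)\big)+\int_s^t b(g\circ\psi_{tu})(x_u)\,du .
\end{equation}
We shall combine it with the bound
\begin{equation}\label{EqNear}
\|f\circ\psi_{tu}-f\|_1\le C\|f\|_2\,|t-u|^\alpha .
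\end{equation}

\medskip

Rough differential equations provide our main examples. Put $N:=\lfloor1/\alpha\rfloor$, and let $\mathfrak g^N$ be the space of Lie polynomials of degree at most $N$ in $\ell$ letters, inside the tensor algebra truncated at level $N$. A \emph{weak geometric $\alpha$-H\"older rough path} is a path $\bfX_t$ in the group $\exp\mathfrak g^N$, started at $1$, whose increments $\bfX_{ts}=\bfX_s^{-1}\bfX_t$ have level $k$ component $O(|t-s|^{k\alpha})$ for $k\le N$. Its first level is denoted by $X$. Given $\sfV=(V_1,\dots,V_\ell)\in\frX^\ell$ and $P\in\mathfrak g^N$, let $\sfV(P)$ be the vector field obtained by substituting the $V_i$ for the letters. We use two standard facts about the equation $dx=\sfV(x)\,d\bfX$; see \cite[Chapters 8, 10, 11]{FV} and \cite{Bailleul}.

\begin{itemize}
\item[(F1)] Its flow $\psi$ is an $\alpha$-H\"older isotopy. Every $\bfX$ is a uniform limit of lifts of Lipschitz paths with bounded rough path norms. If rough paths converge uniformly with bounded norms, and the vector fields converge in $\frX$, then the flows converge locally uniformly with all their space derivatives.
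\item[(F2)] With $a:=(N+1)\alpha>1$, and $\exp$ denoting the time $1$ map of a vector field,
$$
\big\|\psi_{ts}-\exp\sfV(\log\bfX_{ts})\big\|_0\le C|t-s|^a .
$$
\end{itemize}

The maps $\varphi^b_t$ form the flow of \eqref{EqRDE}. This is the chain rule for Lipschitz controls, and it follows in general by passing to the limit. If the $V_i$ are analytic then so is $\psi$, by Lemma \ref{LemAnalyticRDE}.

%------------------------%
\section{The inverse problem at a single time}\label{SecMain}
%------------------------%

We first say what it means for a drift to keep a record.

\begin{defn}
A drift $b\in\frX$ is a {\bf recorder} if the following holds for all admissible isotopies $\psi,\wt\psi$ and all $x\in M$. If $\varphi^b_T$ and $\wt\varphi^b_{\wt T}$ have the same Taylor series at $x$, then $T=\wt T$ and $\psi_t=\wt\psi_t$ on $M$ for every $t\in[0,T]$.
\end{defn}

In particular, the restriction of the snapshot to any non-empty open set then determines the isotopy. No bound on $T$, $K$, $1/\rho$ or $1/(\alpha-\alpha_M)$ is imposed.

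\begin{theorem}[Recording]\label{ThmMain}
The set of recorders contains a dense $G_\delta$ subset of $\frX$.
\end{theorem}

For periodic flows, Baire category can be replaced by probability. Fix a lattice $\Gamma\subset\R^d$, and call an isotopy of $\R^d$ \emph{periodic} if it commutes with the translations by $\Gamma$.

\begin{theorem}[Gaussian drifts]\label{ThmGauss}
Let $\varepsilon>0$, and let $b$ be the random vector field on $\R^d$ whose components are independent centred Gaussian fields with covariance $\varepsilon e^{-|x-y|^2/2}$. Almost surely, the following statements hold.
\begin{enumerate}
\item Any two periodic H\"older isotopies with the same snapshot are equal.
\item Any two periodic analytic isotopies whose snapshots have the same Taylor series at some point are equal.
\end{enumerate}
\end{theorem}

We now return to equation \eqref{EqRDE}. Say that $\sfV$ satisfies the \emph{rank condition} if $P\mapsto\sfV(P)$ is injective on $\mathfrak g^N$. Equivalently, there are points $x_1,\dots,x_c$ such that $P\mapsto\big(\sfV(P)(x_j)\big)_{j\le c}$ is injective. For $N=2$ this is the condition of \cite{BD}. Call $\bfX$ \emph{non-degenerate} if no non-trivial linear combination of $X^1,\dots,X^\ell$ has increments $O(|t-s|^{2\alpha})$. The Brownian rough path, with $\frac13<\alpha<\frac12$, is almost surely non-degenerate.

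\begin{theorem}[Reconstruction from one snapshot]\label{ThmRough}
Let $b$ be a recorder, $\alpha_M<\alpha\le1$ and $x\in M$. Consider equation \eqref{EqRDE} with analytic fields $V_i$ and weak geometric $\alpha$-H\"older drivers.
\begin{enumerate}
\item For fixed $\sfV$, the map from $(T,\bfX)$ to the Taylor series of $\varphi^b_T$ at $x$ is injective if and only if $\sfV$ satisfies the rank condition.
\item Let $\sfV$ and $\wt\sfV$ satisfy the rank condition, and let $\bfX$ and $\wt\bfX$ be non-degenerate. If the two snapshots have the same Taylor series at $x$, then $T=\wt T$, $\ell=\wt\ell$, and there is $A\in GL_\ell(\R)$ with $\wt\sfV=\sfV A$ and $\bfX=A\wt\bfX$.
\end{enumerate}
\end{theorem}

In (2) the matrix $A$ acts on every level of the rough path. This ambiguity leaves the equation unchanged, so it cannot be removed.

\medskip

{\sc Remarks on the hypotheses.}
\begin{enumerate}
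\item The drift has to be less regular than the flows it records. If $\kappa$ is Lipschitz and $\kappa(0)=\kappa(T)=0$, the isotopy $\psi_t=\exp(\kappa(t)b)$ has snapshot $\exp(Tb)$, whatever $\kappa$ is. So no analytic drift is a recorder, and Theorem \ref{ThmMain} is false for the class of all smooth isotopies.

\item Some condition relating $\alpha$ and $d$ is needed on closed manifolds. Take any $b$ on the circle, and the equation $dx=b(x)dt+dX$. For a constant speed $\dot X=u>\|b\|_0$, the flow returns to the identity after the time $\int dx/(b(x)+u)$. Running two such speeds one after the other, in the two possible orders, gives distinct Lipschitz controls with the same snapshot. Here $\alpha=1/d=1$. We do not know whether the threshold $1/d$ is sharp when $d\ge2$.

\item Finitely many particles, or finitely many Taylor coefficients, never suffice. Indeed no continuous map from an $(m+1)$-dimensional space of controls to $\R^m$ is injective. They do suffice for any prescribed accuracy, by Corollary \ref{CorFinite}.
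\end{enumerate}

\medskip

The proof of Theorem \ref{ThmMain} has two independent parts. The first one uses no analyticity, and holds for every exponent.

\begin{prop}[Rigidity]\label{PropRigidity}
Two H\"older isotopies that have the same snapshot for every $b\in\frX$ are equal.
\end{prop}

To prove it we place a strong sink in a small ball. The Jacobian of the snapshot then measures the time at which a trajectory first enters the ball. This forces the two trajectories to agree whenever one of them visits a point for the first time, and a strong source makes such times frequent.

The second part passes from all drifts to a single one. Baire's theorem is commonly used to exclude countably many relations between diffeomorphisms, as in \cite{Ghys,MRR}. Here the relations come in infinite-dimensional families, and a perturbation that destroys one may create another. We get around this with an all-or-nothing lemma: if one drift separates a compact family of pairs of isotopies, then a dense open set of drifts does.

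%------------------------%
\section{Proofs of the theorems}\label{SecProofs}
%------------------------%

\subsection{Reading hitting times in the snapshot}

Let $B$ be an open geodesic ball with centre $z$ and radius smaller than the injectivity radius. Let $\xi$ be normal coordinates at $z$, scaled so that $B=\{|\xi|<1\}$. Fix a smooth non-increasing function $\chi$ on $[0,\infty)$ with $\chi(0)=1$, positive on $[0,1)$ and zero on $[1,\infty)$. Define $w\in\frX$ by
$$
w:=-\chi(|\xi|^2)\,\xi\cdot\partial_\xi\ \text{ in }B,\qquad w:=0\ \text{ outside }B.
$$
Jacobians and divergences refer to the Riemannian volume. Note that $\dv w(z)=-d$.

\begin{lemma}\label{LemSink}
Let $\psi$ be a H\"older isotopy, $x\in M$, and $\tau:=\inf\{t:\psi_t(x)\in B\}\wedge T$. Then
$$
\lim_{\Lambda\to\infty}\frac1\Lambda\log\Jac\varphi^{\Lambda w}_T(x)=-d\,(T-\tau).
$$
\end{lemma}

\begin{proof}
Write $x^\Lambda_t:=\varphi^{\Lambda w}_t(x)$. For $t\le\tau$ we have $x^\Lambda_t=\psi_t(x)$. We claim that $x^\Lambda_t\to z$ for every $t\in(\tau,T]$. Assume $\tau<T$, since otherwise there is nothing to prove.

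Choose a smooth function $f$, constant outside a compact set, equal to $|\xi|^2$ in $B$ and at least $1$ outside $B$. Then $wf=-2f\chi(f)$ and $|w|\le C\chi(f)$. Fix $\delta\in(0,\frac12)$. By \eqref{EqNear}, for all small $\eta\in(0,T-\tau)$ and $0\le t-u\le\eta$,
$$
|f\circ\psi_{tu}-f|<\delta\ \text{ on }M,\qquad w(f\circ\psi_{tu})\le-\delta\chi(f)\ \text{ on }\{f\ge\delta\}.
$$
So if $f(x^\Lambda)\ge\delta$ on an interval $[s,t]$ of length at most $\eta$, formula \eqref{EqAG} gives
\begin{equation}\label{EqSink}
f(x^\Lambda_t)\le f\big(\psi_{ts}(x^\Lambda_s)\big)-\Lambda\delta\int_s^t\chi\big(f(x^\Lambda_u)\big)\,du .
\end{equation}

Suppose first that $f(x^\Lambda)\ge\delta$ on all of $[\tau,\tau+\eta]$. By the definition of $\tau$, this interval contains an interval $J$ of positive length on which $f(\psi_t(x))\le\kappa<1$, where $J$ and $\kappa$ do not depend on $\Lambda$. Inequality \eqref{EqSink} with $s=\tau$ shows that $f(x^\Lambda)\le\kappa$ on $J$. The same inequality at $t=\tau+\eta$ then gives $0\le\|f\|_0-\Lambda\delta\chi(\kappa)|J|$. This is false for large $\Lambda$. Hence $f(x^\Lambda)$ drops below $\delta$ by time $\tau+\eta$.

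Suppose next that it later reaches $2\delta$. There is then an interval $[s_0,t]$ on which it goes from $\delta$ to $2\delta$ while staying in $[\delta,2\delta]$. With $s:=\max(s_0,t-\eta)$, inequality \eqref{EqSink} gives
$$
2\delta<f(x^\Lambda_s)+\delta-\Lambda\delta\chi(2\delta)(t-s).
$$
This is false if $s=s_0$, and it is false for large $\Lambda$ if $s=t-\eta$. Thus $f(x^\Lambda)<2\delta$ on $[\tau+\eta,T]$ for large $\Lambda$. Since $\delta$ and $\eta$ are arbitrarily small, the claim follows.

Liouville's formula applied to \eqref{EqDrift} reads
$$
\log\Jac\varphi^{\Lambda w}_T(x)=\log\Jac\psi_T\big(\theta_T(x)\big)+\Lambda\int_0^T\Big(\dv w+w\log\Jac\psi_t^{-1}\Big)(x^\Lambda_t)\,dt .
$$
The first term and the integrand are bounded uniformly in $\Lambda$. The integrand vanishes for $t<\tau$. It tends to $-d$ for $t>\tau$, because $w(z)=0$. Dominated convergence ends the proof.
\end{proof}

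\begin{lemma}\label{LemFirstVisit}
Assume that $\psi$ and $\wt\psi$ have the same snapshot for every drift. Then $T=\wt T$. Moreover, let $b\in\frX$, $x\in M$, $x_t=\varphi^b_t(x)$ and $\wt x_t=\wt\varphi^b_t(x)$. If $x_t\ne x_u$ for all $u<t$, then $x_t=\wt x_t$.
\end{lemma}

\begin{proof}
By Lemma \ref{LemODE}, $\varphi^b$ is a H\"older isotopy, and adding the drift $\Lambda w$ to it gives $\varphi^{b+\Lambda w}$. Apply Lemma \ref{LemSink} to $\varphi^b$ and $\wt\varphi^b$. The hitting times of any small ball $B$ by the two trajectories satisfy $T-\tau=\wt T-\wt\tau$. A ball containing $x$ gives $T=\wt T$, so $\tau=\wt\tau$ for every $B$.

For $0<t\le T$, the compact set $x_{[0,t]}$ meets $B$ if and only if $\tau<t$. Hence $x_{[0,t]}=\wt x_{[0,t]}$ for all $t$. In particular $x_t=\wt x_u$ for some $u\le t$. If $u<t$, then $x_t\in\wt x_{[0,u]}=x_{[0,u]}$, which was excluded.
\end{proof}

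\subsection{Proof of Proposition \ref{PropRigidity}}

We know that $T=\wt T$. Let $\alpha$ be a common exponent of the two isotopies, and put
$$
\omega_k(H):=\sup_{0\le t-s\le H}\|\psi_{ts}-\wt\psi_{ts}\|_k .
$$
We shall prove that, for small $H$,
\begin{equation}\label{EqBootstrap}
\omega_0(H)\le C\,\omega_0\big(H^{1+\alpha/2}\big)+CH^{\alpha/2}\,\omega_1(H).
\end{equation}
Set $h:=H^{1+\alpha/2}$ and $\lambda:=H^{\alpha/2-1}$. As $H\to0$,
\begin{equation}\label{EqScales}
h\ll H,\qquad\lambda H=H^{\alpha/2}\ll1,\qquad h^\alpha\ll H^\alpha=\lambda h .
\end{equation}
Fix $y\in M$ and $s\in[0,T]$, and let $I:=[s,s+H]\cap[0,T]$. All constants below, and the required smallness of $H$, are independent of $y$ and $s$.

\smallskip

\emph{Step 1: a source.} Fix $r_0>0$ smaller than half the injectivity radius. Fix a smooth function $\phi$ that equals $-2$ on $[0,r_0/2]$ and $2$ on $[3r_0/2,\infty)$, has positive derivative in between, and vanishes at $r_0$. Choose $z$ at geodesic distance $r_0$ from $y$, and put
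$$
f:=\phi\big(\dist_M(\cdot,z)\big),\qquad v:=\nabla f .
$$
Then $f(y)=0$, and $vf=|\nabla f|^2\ge c>0$ on $\{|f|\le1\}$. We take the drift $b=\lambda v$ and the initial point $x=(\varphi^b_s)^{-1}(y)$. Let $x_t$ and $\wt x_t$ be the two trajectories started from $x$, so that $x_s=y$.

By \eqref{EqAG} and \eqref{EqNear}, for $0\le t-u\le H$,
$$
\Big|f(x_t)-f(x_u)-\lambda\int_u^t|\nabla f|^2(x_r)\,dr\Big|\le C(t-u)^\alpha .
$$
In view of \eqref{EqScales}, this has two consequences for small $H$. First, $f(x_\cdot)$ varies by less than $\frac14$ on any interval of length at most $H$. Second, its increment is positive over any interval of length in $[h,2h]$ at whose left end $|f(x_\cdot)|\le\frac34$.

\smallskip

\emph{Step 2: the trajectories meet often.} Let $t\in I$ and $m:=f(x_t)$, so that $|m|<\frac14$. If $f(x_\cdot)\ge m$ at the left end of an interval of length in $[h,2h]$, then $f(x_\cdot)>m$ at its right end. This follows from the second consequence if the initial value is at most $\frac34$, and from the first one otherwise.

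Suppose $x_u=x_t$ for some $u\le t-h$. Cutting $[u,t]$ into intervals of length in $[h,2h]$, we would get $f(x_t)>m$, which is absurd. So the time $u$ of the first visit to the point $x_t$ satisfies $t-h<u\le t$. Put $e:=x_\cdot-\wt x_\cdot$, a path in $\R^D$. Lemma \ref{LemFirstVisit} shows that
\begin{equation}\label{EqZeros}
\text{for every $t\in I$ there is $u\in[0,t]$ with $t-u<h$ and $e_u=0$.}
\end{equation}

\smallskip

\emph{Step 3: proof of \eqref{EqBootstrap}.} Write \eqref{EqAG} for both trajectories, with $g$ the inclusion of $M$ in $\R^D$, and subtract:
\begin{align*}
e_t-(\psi_{tu}-\wt\psi_{tu})(x_u)={}&\wt\psi_{tu}(x_u)-\wt\psi_{tu}(\wt x_u)+\lambda\int_u^t v(\psi_{tr}-\wt\psi_{tr})(x_r)\,dr\\
&+\lambda\int_u^t\Big((v\wt\psi_{tr})(x_r)-(v\wt\psi_{tr})(\wt x_r)\Big)dr .
\end{align*}
Geodesic and Euclidean distances on $M$ are comparable. So for $0\le t-u\le H$,
\begin{equation}\label{EqError}
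\big|e_t-(\psi_{tu}-\wt\psi_{tu})(x_u)\big|\le C|e_u|+C\lambda H\omega_1(H)+C\lambda\int_u^t|e_r|\,dr .
\end{equation}
Start from the zero of $e$ given by \eqref{EqZeros} and apply Gr\"onwall's lemma. This yields
$$
\sup_I|e|\le C\omega_0(h)+C\lambda H\omega_1(H).
$$
Now use \eqref{EqError} with $u=s$. For $t\in I$, the quantity $|(\psi_{ts}-\wt\psi_{ts})(y)|$ obeys a bound of the same form. As $y$ and $s$ are arbitrary, this is \eqref{EqBootstrap}.

\smallskip

\emph{Step 4: conclusion.} Each $\omega_k$ is bounded. The interpolation inequality $\|g\|_1\le C_k\|g\|_0^{1-1/k}\|g\|_k^{1/k}$ therefore gives $\omega_1\le C_k\,\omega_0^{1-1/k}$ for every $k$. Let $\beta$ be the supremum of the exponents $\beta'$ such that $\omega_0(H)=O(H^{\beta'})$. We have $\beta\ge\alpha$. If $\beta$ were finite, \eqref{EqBootstrap} would give
$$
\beta\ge\min\big\{(1+\alpha/2)\beta,\ \beta+\alpha/2\big\}>\beta .
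$$
Hence $\omega_0(H)=O(H^2)$. Cut $[0,t]$ into $n$ equal intervals, and replace the increments of $\psi$ by those of $\wt\psi$ one at a time. Since the maps $\psi_{ts}$ are uniformly Lipschitz, we get $\|\psi_t-\wt\psi_t\|_0\le Cn\,\omega_0(t/n)$, which tends to $0$. \qed

\subsection{From all drifts to one drift}

For $n\ge2$, let $\mcI_n$ be the set of analytic isotopies with $T\in[1/n,n]$ and parameters $\alpha=\alpha_M+1/n$, $\rho=1/n$, $K=n$. An admissible isotopy belongs to $\mcI_n$ for all large $n$. We give $\mcI_n$ the topology of convergence of $T$ together with locally uniform convergence of $(t,s,x)\mapsto\psi_{t\wedge T,\,s\wedge T}(x)$. By the theorems of Arzel\`a--Ascoli and Montel, $\mcI_n$ is compact and metrizable, and convergence in $\mcI_n$ implies locally uniform convergence of all space derivatives.

For a pair $\pi=(\psi,\wt\psi)\in\mcI_n^2$, put
$$
F^b_\pi:=\varphi^b_T-\wt\varphi^b_{\wt T}\ :\ M\to\R^D .
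$$
By Lemma \ref{LemODE}, each derivative of $F^b_\pi$ at $x$ is continuous in $(b,\pi,x)$, and $F^b_\pi$ is real-analytic when $b$ is analytic. The next lemma is the only place where the condition $\alpha>1/d$ is used.

\begin{lemma}\label{LemRoom}
Given $n$ and $R$, there is $r>0$ with the following property. For all $\pi\in\mcI_n^2$, all $b$ with $\|b\|_1\le R$, and every closed ball of radius $r$, the open set of points $x$ whose trajectories $\varphi^b_\cdot(x)$ and $\wt\varphi^b_\cdot(x)$ both avoid the ball is non-empty. If $M=\R^d$, every $r$ has this property.
\end{lemma}

\begin{proof}
By Lemma \ref{LemODE}, the trajectories are $\alpha$-H\"older and the maps $(\varphi^b_t)^{-1}$ are Lipschitz, with constants depending only on $n$ and $R$. On $\R^d$ it is therefore enough to start far from the ball.

Let $M$ be closed, and let $z$ be the centre of the ball. A trajectory that meets the ball lies in $B(z,Cr)$ at one of the times $t_j=jr^{1/\alpha}\le T$. Its starting point thus belongs to $\bigcup_j(\varphi^b_{t_j})^{-1}B(z,Cr)$, a set of volume $O(r^{d-1/\alpha})$. The same holds for $\wt\varphi^b$. Since $d>1/\alpha$, these two sets do not cover $M$ when $r$ is small.
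\end{proof}

For a compact set $\mcC\subset\mcI_n^2$, let
$$
\mcA(\mcC):=\big\{b\in\frX:\ F^b_\pi\not\equiv0\ \text{ for every }\pi\in\mcC\big\}.
$$
This set is open, by continuity and compactness.

\begin{lemma}[All or nothing]\label{LemAllOrNothing}
The set $\mcA=\mcA(\mcC)$ is either empty or dense in $\frX$.
\end{lemma}

\begin{proof}
Let $R$ and $r$ be as in Lemma \ref{LemRoom}. We first show that
\begin{equation}\label{EqMove}
b\in\overline\mcA,\quad\|b\|_1<R,\quad w\in\frX\text{ supported in a ball of radius }r\quad\Longrightarrow\quad b+w\in\overline\mcA .
\end{equation}
As $\mcA$ is open, $b$ is a limit of analytic fields $b_j\in\mcA$ with $\|b_j\|_1\le R$. Fix $j$ and $\pi\in\mcC$. Lemma \ref{LemRoom} gives a non-empty open set $U$ of points whose two trajectories, for the drift $b_j$, avoid the support of $w$. Adding $w$ does not change these trajectories, so
$$
F^{b_j+w}_\pi=F^{b_j}_\pi\quad\text{on }U .
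$$
The right-hand side is a non-zero real-analytic function on the connected manifold $M$. It cannot vanish identically on $U$. Hence $b_j+w\in\mcA$, and \eqref{EqMove} follows.

Now let $b_*\in\mcA$ and $b\in\frX$. We show that $b\in\overline\mcA$.

Suppose $M$ is closed. Take $R>1+\max(\|b_*\|_1,\|b\|_1)$, and a smooth partition of unity $\zeta_1,\dots,\zeta_m$ subordinate to balls of radius $r$. Starting from $b_*$, add the fields $\zeta_i(b-b_*)/q$ for $i=1,\dots,m$, and repeat this cycle $q$ times. We end at $b$. If $q$ is large, every intermediate field is within $C^1$ distance $1$ of the segment $[b_*,b]$. So \eqref{EqMove} applies at each step.

Suppose $M=\R^d$. By compactness of $\mcC$, there is a ball in which each $F^{b_*}_\pi$, $\pi\in\mcC$, is non-zero somewhere. The trajectories issued from this ball stay in a larger ball. If $\zeta$ is a compactly supported cut-off function equal to $1$ on the latter, then $\zeta b_*+(1-\zeta)b\in\mcA$. This field differs from $b$ by a compactly supported field, and \eqref{EqMove} applies since $r$ is arbitrary.
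\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $\pi\in\mcI_n^2$ be a pair of distinct isotopies. Proposition \ref{PropRigidity} gives $b_*$ and $x$ with $F^{b_*}_\pi(x)\ne0$. This remains true on a compact neighbourhood $\mcC$ of $\pi$. So $\mcA(\mcC)$ is non-empty, and it is dense by Lemma \ref{LemAllOrNothing}. Countably many such sets $\mcC_1,\mcC_2,\dots$ cover all pairs of distinct elements of all the $\mcI_n$.

Exhaust $M$ by compact sets $Q_1,Q_2,\dots$ Let $\mcA_{ij}$ be the set of drifts $b$ such that, for every $(\pi,x)\in\mcC_i\times Q_j$, the Taylor series of $F^b_\pi$ at $x$ is non-zero. The non-vanishing of this series is an open condition on $(b,\pi,x)$, and $\mcC_i\times Q_j$ is compact. Hence $\mcA_{ij}$ is open. It contains all analytic elements of the dense open set $\mcA(\mcC_i)$, so it is dense. By Baire's theorem $\bigcap_{i,j}\mcA_{ij}$ is a dense $G_\delta$ set, and each of its elements is a recorder.
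\end{proof}

\subsection{Gaussian drifts}

\begin{proof}[Proof of Theorem \ref{ThmGauss}]
We can write
$$
b(x)=\sqrt\varepsilon\,e^{-|x|^2/2}\sum_{\nu\in\mathbb N^d}G_\nu\,\frac{x^\nu}{\sqrt{\nu!}},
$$
with independent standard Gaussian vectors $G_\nu$. So $b$ is almost surely real-analytic, and its law has full support in $C^1_{\rm loc}$. The field is stationary, and its supremum over a unit cube has moments of all orders. By the Borel--Cantelli lemma it grows at most linearly. Hence \eqref{EqDrift} is globally solvable for every H\"older isotopy.

The covariance tends to $0$ at infinity, so translation by a non-zero element of $\Gamma$ is mixing. Apply the ergodic theorem to a countable base of open sets. Almost surely, the translates $b(\cdot+\gamma)$, $\gamma\in\Gamma$, are dense in $C^1_{\rm loc}$. Fix a sample with all these properties.

For a periodic isotopy we have $\varphi_T^{b(\cdot+\gamma)}(x)=\varphi^b_T(x+\gamma)-\gamma$. So two periodic isotopies with the same snapshot for $b$ have the same snapshot for all its translates by $\Gamma$. By continuous dependence in \eqref{EqDrift}, they have the same snapshot for every drift in $\frX$. Proposition \ref{PropRigidity} gives (1). For analytic isotopies the snapshots are real-analytic, by the argument of Lemma \ref{LemODE}, so (2) follows from (1).
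\end{proof}

\subsection{Back to rough paths}

Once the isotopy is known, the driver is recovered by the argument of \cite{BD}, which we repeat for general $N$.

\begin{proof}[Proof of Theorem \ref{ThmRough}]
The isotopies involved are admissible, by Lemma \ref{LemAnalyticRDE}. Equality of the Taylor series is therefore equivalent to $T=\wt T$ and $\psi=\wt\psi$.

(1) Assume the rank condition, with points $x_1,\dots,x_c$. The smooth map $P\mapsto\big(\exp\sfV(P)(x_j)\big)_{j\le c}$ has injective differential at $0$, so it is bi-Lipschitz near $0$. If $\psi=\wt\psi$, then (F2) gives $|\bfX_{ts}-\wt\bfX_{ts}|\le C|t-s|^a$. The path $\bfX_t\wt\bfX_t^{-1}$ has increments
$$
\bfX_s\big(\bfX_{ts}\wt\bfX_{ts}^{-1}-1\big)\wt\bfX_s^{-1}=O(|t-s|^a).
$$
As $a>1$ it is constant, and $\bfX=\wt\bfX$.

Conversely, let $P\ne0$ and $\sfV(P)=0$. The path $\bfX_t=\exp(tP)$ is a weak geometric $\alpha$-H\"older rough path, because $N\alpha\le1$. By (F2) its flow satisfies $\psi_{ts}-\id=O(|t-s|^a)$, so $\psi_t=\id$. It has the same snapshot as the constant path.

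(2) If $\psi=\wt\psi$, then (F2) gives
$$
\Big\|\sum_iX^i_{ts}V_i-\sum_j\wt X^j_{ts}\wt V_j\Big\|_0\le C|t-s|^{2\alpha}.
$$
Suppose that some $V_i$ is not in the span of the $\wt V_j$. There is then a linear form $\mu$, continuous for $\|\cdot\|_0$, that vanishes on every $\wt V_j$ but not on every $V_i$. The path $\sum_i\mu(V_i)X^i$ has increments $O(|t-s|^{2\alpha})$, which is excluded. By symmetry the two families have the same span. Both are linearly independent, so $\ell=\wt\ell$ and $\wt\sfV=\sfV A$ with $A$ invertible. The drivers $\bfX$ and $A\wt\bfX$ now have the same flow along $\sfV$, and (1) applies.
\end{proof}

%------------------------%
\section{Examples}\label{SecExamples}
%------------------------%

\subsection{The rolling ball and the unicycle}
The orientation of a rolling ball lives in $M=SO(3)$. It is driven by two right-invariant fields which, together with their bracket, form a frame \cite{BD}. Here $\alpha_M=\frac13$, so Theorem \ref{ThmRough} covers all the exponents considered in \cite{BD}. Without drift, the snapshot is a translation of the group and retains three numbers. After adding an arbitrarily small generic spin that depends on the orientation, it retains the whole path, with its time parametrization and its area. The same conclusion holds, for $\alpha>\frac13$, for the unicycle on $\R^3$, given by $V_1=\cos(x_3)\partial_1+\sin(x_3)\partial_2$ and $V_2=\partial_3$.

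\subsection{A scalar equation}
On $\R$, take $V_j=\cos(3^jx)\partial_x$ for $1\le j\le\ell$. With $p=3^j$ and $q=3^k$,
$$
[V_j,V_k]=\Big(\frac{p-q}2\sin\big((p+q)x\big)+\frac{p+q}2\sin\big((p-q)x\big)\Big)\partial_x .
$$
The frequencies $3^k\pm3^j$, for $j<k$, are pairwise distinct, so the rank condition holds for $N=2$. The flow is $2\pi$-periodic. Combine Theorem \ref{ThmGauss} with the proof of Theorem \ref{ThmRough}. For almost every Gaussian drift, the sequence of derivatives of $\varphi^b_T$ at $0$ determines the driver among all weak geometric rough paths over $\R^\ell$ of exponent larger than $\frac13$. The number $\ell$ of channels is arbitrary.

\subsection{Particles in a fluid}
Let $M$ be a torus of dimension $d\ge2$. Let $u(t,\cdot)$ be a velocity field, continuous in time, with holomorphic extensions bounded on a fixed $M_\rho$. Its flow is an analytic isotopy with $\alpha=1$. Suppose that particles move with velocity $u(t,x)+b(x)$, where the steady slip $b$ is a recorder. Then the displacement map at time $T$, restricted to any small patch, determines $u$ everywhere and at all earlier times. No equation for $u$ is assumed.

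%------------------------%
\section{Applications}\label{SecApplications}
%------------------------%

In this section $b$ is a recorder, $\alpha>\alpha_M$, and $\sfV$ is analytic and satisfies the rank condition.

\medskip

{\bf a) Finite measurements and filtering.} Let $\mathcal K_R$ be the set of weak geometric $\alpha$-H\"older rough paths on $[0,T]$ of norm at most $R$. It is compact for the uniform distance, which induces on it the $\alpha'$-H\"older topology for every $\alpha'<\alpha$ \cite[Chapter 8]{FV}.

\begin{cor}\label{CorFinite}
Let $U\subset M$ be a non-empty open set.
\begin{enumerate}
\item For every $\epsilon>0$ there are $x_1,\dots,x_c\in U$ and $\delta>0$ such that any two elements of $\mathcal K_R$ with $\max_j|\varphi^b_T(x_j)-\wt\varphi^b_T(x_j)|\le\delta$ are at distance less than $\epsilon$.
\item Every continuous real function on $\mathcal K_R$ is a uniform limit of polynomials in the final positions of finitely many particles started in $U$.
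\end{enumerate}
\end{cor}

\begin{proof}
The functions $\bfX\mapsto\varphi^b_T(x)$, for $x\in U$, are continuous on $\mathcal K_R$. They separate its points by Theorem \ref{ThmRough}. The pairs at distance at least $\epsilon$ form a compact set, which gives (1). The Stone--Weierstrass theorem gives (2).
\end{proof}

This argument provides no bound on $c$ or $1/\delta$.

For sufficiently smooth bounded coefficients, the optimal filter of a diffusion with correlated noise is a continuous function of the rough path above the observation \cite{CDFO}. This was the motivation of \cite{BD}. By Corollary \ref{CorFinite}, one may feed the observation into \eqref{EqRDE} and measure nothing until time $T$. Finitely many final positions then give the filter to any prescribed accuracy, uniformly on $\mathcal K_R$, hence outside an event of arbitrarily small probability.

\medskip

{\bf b) Stochastic flows.} Let $M$ be $\R^d$, or a closed manifold with $d\ge3$, and take $\frac13<\alpha<\frac12$. Driven by the Stratonovich lift of a Brownian motion $W$, equation \eqref{EqRDE} becomes $dx=b(x)dt+\sum_iV_i(x)\circ dW^i$.

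\begin{cor}
For every $x\in M$ and $T>0$, the Taylor coefficients of the stochastic flow $\varphi^b_T$ at $x$ generate $\sigma(W_t:t\le T)$, up to null sets. Their joint laws at two different times are mutually singular.
\end{cor}

\begin{proof}
The Brownian rough path lies almost surely in $\bigcup_{R\in\mathbb N}\mathcal K_R$. The map that sends a driver to the Taylor series is injective on this union, and continuous on each compact set $\mathcal K_R$. So its image is $\sigma$-compact and its inverse is Borel. The images for different horizons are disjoint, by Theorem \ref{ThmRough}.
\end{proof}

%------------------------%
\section{Appendix}
%------------------------%

\begin{lemma}\label{LemODE}
Let $\psi$ be an $\alpha$-H\"older isotopy, and let $b,w\in\frX$.
\begin{enumerate}
\item The family $\varphi^b$ is an $\alpha$-H\"older isotopy, and adding the drift $w$ to it gives $\varphi^{b+w}$. The H\"older constants of its trajectories, and the Lipschitz constants of the maps $(\varphi^b_t)^{\pm1}$, are bounded in terms of $T$, $K_2$ and $\|b\|_1$.
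\item Each space derivative of $\varphi^b_T$ at $x$ is a continuous function of $(b,\psi,x)\in\frX\times\mcI_n\times M$.
\item If $\psi$ and $b$ are analytic, then $\varphi^b_T$ is real-analytic.
\end{enumerate}
\end{lemma}

\begin{proof}
The fields $\psi_{us}^*b$ are continuous in $u$, and their $C^k$ norms are bounded in terms of $T$, $K_{k+1}$ and $\|b\|_k$. We have $\varphi^b_{ts}=\psi_{ts}\circ\theta_{ts}$, where $\theta_{ts}$ is the flow of $u\mapsto\psi_{us}^*b$ from time $s$ to time $t$. Gr\"onwall's lemma gives $\|\theta_{ts}-\id\|_k\le C_k|t-s|$, and the bounds in (1) follow. If $\theta'$ is the flow of $(\varphi^b_t)^*w$, the chain rule shows that $\theta_t\circ\theta'_t$ is the flow of $\psi_t^*(b+w)$. This proves (1).

If $(b,\psi)$ converges in $\frX\times\mcI_n$, the fields $\psi_t^*b$ stay bounded and converge locally uniformly with all their space derivatives. So (2) is the continuous dependence of an ordinary differential equation, and of its variational equations, on the vector field.

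In case (3), each point has an analytic chart in which the fields $\psi_t^*b$ extend holomorphically, with a uniform bound, to a complex neighbourhood that does not depend on $t$. By Picard iteration their flow is real-analytic in the initial condition. So is its composition with $\psi_T$.
\end{proof}

\begin{lemma}\label{LemAnalyticRDE}
If $V_1,\dots,V_\ell$ are analytic and $\bfX$ is a weak geometric $\alpha$-H\"older rough path, the flow of $dx=\sfV(x)\,d\bfX$ is an analytic isotopy with exponent $\alpha$.
\end{lemma}

\begin{proof}
Extend the $V_i$ to bounded holomorphic maps on $M_\rho$. Multiply by a cut-off function to get vector fields on $\C^D=\R^{2D}$ that are bounded with all their derivatives and holomorphic on $M_{\rho/2}$. Their flow $\widehat\psi$ extends $\psi$ and preserves $M$. By (F1), it satisfies $\|\widehat\psi_{ts}-\id\|_0\le K|t-s|^\alpha$, and the maps $\widehat\psi_{ts}$ have a common Lipschitz constant $L$. They therefore send $M_{\rho/(4L)}$ into $M_{\rho/4}$.

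Approximate $\bfX$ by Lipschitz paths as in (F1). From a given compact subset of $M_{\rho/(4L)}$, the approximating trajectories eventually stay in $M_{\rho/2}$, so they depend holomorphically on their starting point. As a locally uniform limit of holomorphic maps, $\widehat\psi_{ts}$ is holomorphic on $M_{\rho/(4L)}$.
\end{proof}

\end{document}
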